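\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\al}[1]{\langle #1\rangle}

\begin{document}

\title{The ideal of binary tensors of border rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical invariant theory and orders of vanishing along diagonals are used to determine the prime ideal of the third secant variety of $\PP^1\times\dots\times\PP^1$. For any number of factors, it is generated by the $4\times4$ minors of flattenings.
\end{abstract}
\maketitle

\section{Introduction}

A tensor in $V=(\CC^2)^{\otimes n}$ has \emph{border rank} at most $r$ if it is a limit of sums of $r$ tensors of rank one. Let $X\subset V$ be the variety of tensors of border rank at most three. It is the cone over the third secant variety of the Segre product $(\PP^1)^n$. In statistics it is the variety of the naive Bayes model with three hidden classes and $n$ binary features \cite{GSS}.

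Some equations of $X$ are easy to find. Dividing the $n$ factors into two groups turns a tensor into a matrix, called a \emph{flattening}, and every flattening of a point of $X$ has rank at most three. Let $J$ be the ideal generated by the $4\times4$ minors of all flattenings. The question is whether $J$ is the whole prime ideal $I(X)$.

For border rank two, the corresponding statement was conjectured by Garcia, Stillman and Sturmfels \cite{GSS} and proved by Raicu \cite{Raicu}. For border rank three, Landsberg and Weyman \cite{LW} found the ideal when there are three factors of any dimensions. For four binary factors it is a complete intersection of two determinants \cite{GSS}. With arbitrarily many factors, Qi \cite{Qi} proved that minors of flattenings and Strassen's equations define the variety as a set.

There are also results for sufficiently ample embeddings of smooth varieties. There the ideal of the third secant variety is generated by quartics \cite{CLPS}, and by minors in the case of curves and surfaces \cite{AP}. They do not apply to the Segre embedding, which contains collinear triples of points.

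We prove the following.

\begin{theorem}\label{thm:main}
For every $n$, the prime ideal of the variety of tensors of border rank at most three in $(\CC^2)^{\otimes n}$ is generated by the $4\times4$ minors of flattenings.
\end{theorem}

For binary tensors this replaces Qi's set-theoretic description by an ideal-theoretic one. The proof uses no machine computation. It does use that every factor has dimension two, and we make no claim about larger factors.

\section{Outline}

Put $E=V^*$ and $S=\operatorname{Sym}E$. If $F\in I(X)$ and $p_1,p_2,p_3$ have rank one, then the differential of $F$ at $p_1+p_2+p_3$ vanishes on each $p_j$. We study the module $K\subset E\otimes S$ of all one-forms with this property. We show that it is generated in degree three modulo $E\otimes I(X)$. Euler's formula then shows that $I(X)$ is generated by quartics.

The leading term of an element of $K$ is a polynomial in $p_1,p_2,p_3$ and a fourth point $y$. It vanishes when $y=p_j$, and to high order when two of the $p_j$ coincide. These orders are the ones in Scala's filtration of symmetric powers of tautological bundles \cite{Scala}. To lower the degree, we must split a new point off one of the $p_j$ while keeping enough vanishing.

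As in \cite{LM,Raicu}, we work with highest weight vectors. Section \ref{sec:forms} represents them by graphs, and Section \ref{sec:split} gives a numerical criterion for splitting. In Section \ref{sec:cores} we trace the vanishing at $y=p_j$ to a short list of small forms. These results are combined in Section \ref{sec:lower}. Section \ref{sec:quartics} identifies the quartics in $I(X)$, using a theorem of Haiman, and Section \ref{sec:prime} finishes the proof.

\section{Forms in three points}\label{sec:forms}

We call the indices $i\in\{1,\dots,n\}$ \emph{colours}. A \emph{point} is an element of $(\CC^2)^n$, which we also use to denote the tensor product of its components. Let $\OO$ be the polynomial ring in the coordinates of three points $p_1,p_2,p_3$. Let $\Delta_{st}$ be the locus where $p_s$ and $p_t$ are proportional in every colour.

A form has \emph{degree} $d=(d_{ij})$ if it has degree $d_{ij}$ in the $i$th component of $p_j$. A triple $\pi$ used as a degree means $d_{ij}=\pi_j$ for all $i$. A form has \emph{order} $m=(m_{12},m_{13},m_{23})$ if it vanishes to order at least $m_{st}$ along each $\Delta_{st}$. These forms make up a module $\OO(d;m)$ for $G=\SL_2^{\times n}$. Elements of $E\otimes\OO$ are written as forms $g(y)$, linear in each colour of a further point $y$. Their degree and order are those of their coefficients.

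Let $x_{ij}$ be the first coordinate of $p_j$ in colour $i$, and $y_{i0}$ that of $y$. The \emph{brackets} $[st]_i$ and $[ys]_i$ are the $2\times2$ determinants of the indicated points in colour $i$. A highest weight vector is a polynomial in first coordinates and brackets. Its \emph{type} $\lambda$ records the number $\lambda_i$ of brackets of colour $i$ in each term. Put
\[
w_{i1}=[23]_i,\quad w_{i2}=[31]_i,\quad w_{i3}=[12]_i,\qquad \xi_{ij}=x_{ij}w_{ij}.
\]
The relations among the $x_{ij}$ and $w_{ij}$ are generated by $\xi_{i1}+\xi_{i2}+\xi_{i3}=0$. For triples with sum zero write $a\wedge b=a_1b_2-a_2b_1$. The \emph{alternant} $\al{ik}=\xi_i\wedge\xi_k$ vanishes on all three diagonals.

Fix $d$, $m$ and $\lambda$. A \emph{monomial} is a product of $x$'s, $w$'s and alternants, of degree $d$ and type $\lambda$, in which at least $m_{st}$ factors vanish on $\Delta_{st}$ for each $s,t$. Every monomial contains
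\[
\prod_{i,j}x_{ij}^{(d_{ij}-\lambda_i)_+}\,w_{ij}^{(\lambda_i-d_{ij})_+},
\]
where $a_+=\max(a,0)$. We call these factors \emph{forced}. The rest of the monomial is a product of $\xi$'s and alternants.

We record it as a graph on vertices $u_1,\dots,u_n,\ell_1,\ell_2,\ell_3$. There is an edge $u_i\ell_j$ for each $\xi_{ij}$ and an edge $u_iu_k$ for each $\al{ik}$. There is also an edge $\ell_s\ell_t$ for each factor vanishing on $\Delta_{st}$ in excess of $m_{st}$. The valences of $u_i$ and $\ell_j$ do not depend on the monomial. With $\{j,s,t\}=\{1,2,3\}$, they are
\begin{equation}\label{eq:val}
v_i=\lambda_i-\sum_j(\lambda_i-d_{ij})_+,\qquad
q_j=\sum_i\min(\lambda_i,d_{ij})-m_{js}-m_{jt}.
\end{equation}

The next lemma is a version of the familiar description of certain Cox rings of blow-ups as Pl\"ucker rings; compare \cite{CT}.

\begin{lemma}\label{lem:graphs}
Regard the vertices as vectors in $\CC^2$ and the edges as determinants. This identifies the highest weight vectors of type $\lambda$ in $\OO(d;m)$ with the $\SL_2$-invariants of multidegree $(v,q)$. In particular, they are spanned by monomials, and the linear relations among monomials are generated by the three-term Pl\"ucker relations.
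\end{lemma}

\begin{proof}
After division by the forced factors, a highest weight vector is a form in the $\xi_{ij}$ of multidegree $v$. Fix vectors $\ell_j$ with sum zero and $\det(\ell_1,\ell_2)=1$, and put $\xi_{ij}=\det(u_i,\ell_j)$. The form extends uniquely to a rational invariant of multidegree $(v,q)$, with poles only along the divisors $\det(\ell_s,\ell_t)=0$.

Expand the form in the independent variables $\xi_{i3},\xi_{i1}$. A term whose product with the forced factors has $e$ brackets $[12]$ acquires the factor $\det(\ell_1,\ell_2)^{e-m_{12}}$. So there is no pole along this divisor exactly when the order along $\Delta_{12}$ is at least $m_{12}$. The other two divisors behave in the same way. The last assertion follows from the fundamental theorems for $\SL_2$ \cite{Weyl}.
\end{proof}

We will often \emph{merge} a set of vertices by setting their vectors equal. The kernel of this operation is spanned by the graphs having an edge inside the set. Modulo such graphs, the ends of edges may be redistributed freely within the set, subject to the valences.

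Call a colour \emph{critical} if $\lambda_i\ge d_{i1}$, that is, if $x_{i1}$ is not forced. Let $C$ be the set of critical colours. For $j=2,3$, let $C_j$ be the set of $i\in C$ for which $w_{ij}$ is not forced. A colour in $C_j$ is \emph{rigid} if $v_i=0$. It then has $d_{i1}$ forced brackets $[1j]_i$.

For $L\subset C_j$, let $e_j(L)$ be the number of edges inside $\{\ell_1,\ell_j\}\cup\{u_i:i\in L\}$. This is at least half the difference between the total valences of that set and of its complement. By \eqref{eq:val}, every monomial therefore satisfies
\begin{equation}\label{eq:excess}
e_j(L)\ \ge\ \sum_{i\in L}d_{i1}-m_{1j}+\#\{\text{forced brackets }[1j]_i,\ i\notin L\}.
\end{equation}
If no bracket $[13]$ is forced, then counting the edges $u_i\ell_2$ and $\ell_1\ell_2$ in any monomial gives
\begin{equation}\label{eq:rigid}
q_2\ \ge\ m_{13}-m_{12}+\#\{\text{forced brackets }[12]\}.
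\end{equation}

\section{Splitting off a point}\label{sec:split}

Let $N\subset\{2,3\}$. An \emph{$N$-splitting} of $h\in\OO(d;m)$ is a form $H(z)\in E\otimes\OO$ with
\[
H(p_1)=h,\qquad H(p_j)=0\quad(j\in N),
\]
whose order is $m$ with $m_{1j}$ lowered by one for each $j\in N$. When $N=\emptyset$ we also allow splittings that involve $z$ only in a given subset of the colours. In that case $C$ refers only to that subset.

We build splittings from small pieces. Put $\zeta_{ij}=[zj]_iw_{ij}$, so that $\sum_j\zeta_{ij}=0$. A \emph{simple block} of colour $i$ is one of
\[
x_{i1},\qquad [1j]_i\text{ together with an edge }\ell_1\ell_j,\qquad w_{i2}w_{i3}\xi_{k1}.
\]
Up to sign these are the values at $z=p_1$ of $z_{i0}$, $[zj]_i$ and $\zeta_i\wedge\xi_k$. Replacing a simple block by its form preserves the order $m$.

A \emph{double block} of colours $i\ne k$ is one of
\[
[12]_i[13]_k,\qquad \al{ik},\qquad w_{i2}w_{i3}\xi_{k1},\qquad w_{i2}w_{i3}\al{kl}.
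\]
The first two kinds are called \emph{plain}. Up to sign the four blocks are the values at $z=p_1$ of
\begin{align*}
P_{ik}&=[z2]_i[z3]_k,\\
R_{ik}&=\al{ik}\text{ with $p_1$ replaced by $z$},\\
R'_{ik}&=\zeta_i\wedge\xi_k\text{ with $p_1$ and $z$ interchanged},\\
B_{ikl}&=(\zeta_i\wedge\xi_l)[z2]_kx_{k3}+\zeta_{i2}\xi_{l3}w_{k1}z_{k0}.
\end{align*}
These forms involve $z$ in the colours $i,k$ and vanish at $z=p_2,p_3$. Their orders are those of the blocks less $(1,1,0)$.

A monomial is \emph{good} if it contains disjoint blocks accounting for each colour once. For $N=\emptyset$ the blocks must all be simple. For $N=\{2\}$, one colour is instead accounted for by a bracket $[12]_i$, which is to be replaced by $[z2]_i$. For $N=\{2,3\}$, exactly one block is double. Good monomials have $N$-splittings.

\begin{lemma}\label{lem:split}
Let $h\in\OO(d;m)$ be a highest weight vector, with $d_{i1}\ge1$ in each colour to be split. It has an $N$-splitting if the following conditions hold.
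\begin{enumerate}
\item[(a)] $C_j=\emptyset$ for $j\notin N$. For each $j\in N$ and $L\subset C_j$, the vector $h$ is a combination of monomials with $e_j(L)\ge|L|-1$.
\item[(b)] $q_1\ge|C|-|N|$.
\item[(c)] If $N=\{2\}$, then $m_{12}>m_{13}\ge0$. If $N=\{2,3\}$, then $m_{12},m_{13}\ge1$ and at least two of the $\lambda_i$ are positive.
\item[(d)] If $N=\{2,3\}$, then for each $j\in N$ either some $w_{ij}$ is forced, or $q_j$ is at least the number of rigid colours in $C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Good monomials satisfy (a). Indeed, a simple block whose colour is in $L$ supplies an edge counted by $e_j(L)$, and so does a double block with both colours in $L$. We may therefore subtract good monomials from $h$ freely.

Call a critical colour $i$ \emph{open} in a monomial if there is no edge $u_i\ell_1$. Every colour that is not open has the simple block $x_{i1}$. Write $h$ in monomials, and let $O$ be a largest set occurring as the set of open colours. The monomials with this open set sum to $h'\prod_{i\in C\setminus O}\xi_{i1}$. We will rewrite this sum using good monomials and monomials with smaller open sets. The lemma then follows by induction.

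Merge $\ell_1$ with the $u_i$ for $i\in O$. The other monomials of $h$ vanish, so by (a) the image of $h'$ is divisible by $\det(\ell_1,\ell_j)^{(|O\cap C_j|-1)_+}$ for $j=2,3$. By (b), the valence of $\ell_1$ in $h'$ is at least $|O|-|N|$.

Graphs with an edge inside the merged set are harmless. An edge $u_i\ell_1$ makes the open set smaller. If there is an edge $u_iu_k$ and $\ell_1$ has positive valence in $h'$, a Pl\"ucker relation produces $u_i\ell_1$ or $u_k\ell_1$. If that valence is zero, then $|O|=|N|=2$, and the block $\al{ik}$ makes the monomial good.

So we may consider a graph with no such edge and with at least $|O\cap C_j|-1$ edges from the merged set to $\ell_j$, and we may redistribute ends in that set. A colour $i\in O$ can be given a simple block using one end at $\ell_1$, and one edge to $\ell_j$ for each $j$ such that $i\in C_j$. Explicitly:
\begin{itemize}
\item if $i\in C_2\cap C_3$, use $u_i\ell_3$ and $\ell_1\ell_2$, noting that $v_i=d_{i1}\ge1$;
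\item if $i$ lies in just one $C_j$, use $\ell_1\ell_j$ and the forced bracket $[1j]_i$;
\item if $i$ lies in neither, use the forced brackets and any remaining edge at $\ell_1$.
\end{itemize}
This settles $N=\emptyset$.

Let $N=\{2\}$. If $O\ne\emptyset$, choose $i\in O$, in $C_2$ if possible. Use its forced bracket $[12]_i$, and give simple blocks to the other colours. If $O=\emptyset$, any bracket $[12]$ will do. If there is none, then by (c) there are an alternant and an edge $\ell_1\ell_3$, and a Pl\"ucker relation produces one.

For $N=\{2,3\}$ there are three cases.

\emph{Case 1: $|O|\ge2$, and $O$ does not consist of rigid colours of a single $C_j$.} If $O\cap C_2=O\cap C_3=\{k\}$, take another $i\in O$. Any edge at $u_k$ forms a double block with forced brackets of colour $i$. Otherwise choose distinct $i,k\in O$, with $i\in C_2$ if $O$ meets $C_2$ and $k\in C_3$ if $O$ meets $C_3$. We can arrange that $i$ is not a rigid colour of $C_3$ and $k$ is not a rigid colour of $C_2$. Use the block $[12]_i[13]_k$. In both situations, give simple blocks to the remaining colours. For each $C_j$ that meets $O$, we need only $|O\cap C_j|-1$ edges to $\ell_j$.

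\emph{Case 2: $O$ is nonempty and consists of rigid colours of $C_2$, say.} Give simple blocks to all of them except one, $i$. If some $[13]_k$ occurs, use $[12]_i[13]_k$. Otherwise an alternant occurs, and by (d) there is a further edge $\ell_2\ell_1$ or $\ell_2\ell_3$. The first gives $i$ a simple block, with the alternant as double block. The second produces a bracket $[13]$ by a Pl\"ucker relation with the alternant.

\emph{Case 3: $O=\{i\}$ with $i$ not rigid, or $O=\emptyset$.} If $O=\emptyset$, we are done when an alternant occurs, and otherwise we let $i$ be the colour of a bracket $[12]$. It now suffices to find a double block involving $i$. We may assume that no alternant involves $i$, that $[12]_i$ occurs (by symmetry), and that no $[13]_k$ with $k\ne i$ occurs.

If $[13]_i$ occurs, take $k\ne i$ with $\lambda_k>0$. One of $[12]_k$, $\al{kl}$ and $x_{k1}w_{k1}$ occurs and completes a double block. If $[13]_i$ does not occur, there are an alternant and an edge $u_i\ell_3$. A Pl\"ucker relation produces an alternant involving $i$.
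\end{proof}

\section{Forms vanishing at one, two or three points}\label{sec:cores}

We now use the forms $P,R,R',B$ and $\zeta$ with $y$ in place of $z$. By a \emph{determinant} we mean the $4\times4$ determinant of the values at $y,p_1,p_2,p_3$ of four multilinear forms in two or three colours. Let $Z_{ik}=\zeta_i\wedge\zeta_k$, which is the determinant in two colours. With affine coordinates $t_i$, let $D_{ikl}$ and $D'_{ikl}$ be the homogenized determinants of
\[
1,\ t_i,\ t_l,\ t_k\qquad\text{and}\qquad 1,\ t_i,\ t_l,\ t_k\bigl(t_i-t_i(p_1)\bigr).
\]

We call such small forms \emph{cores}, and write $\sigma=(\sigma_{ij})$ and $o$ for the degree and order of a core. A \emph{multiple} of a core, in $E\otimes\OO(d;m)$, is a $G$-translate of it times a \emph{cofactor} of order $m-o$ that involves $y$ in the remaining colours. Expanding in the extra occurrence of $p_1$ shows that $R'$ is a sum of multiples of $R$, and that $D'$ is a sum of multiples of determinants. So the numerical data we need are these:
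\[
\begin{array}{l|l|c}
\text{core}&\text{nonzero rows of }\sigma&o\\\hline
{[y1]_i}&(1,0,0)&(0,0,0)\\
P&(0,1,0),\ (0,0,1)&(0,0,0)\\
R&(0,1,1),\ (0,1,1)&(0,0,1)\\
B&(1,1,1),\ (0,1,1),\ (1,1,1)&(1,1,1)\\
\text{determinant}&(1,1,1)\text{ two or three times}&(1,1,1)
\end{array}
\]

\subsection{One and two points}

\begin{lemma}\label{lem:two}
Let $g\in E\otimes\OO(d;m)$ be a highest weight vector.
\begin{enumerate}
\item If $g(p_1)=0$, then $g$ is a sum of multiples of the cores $[y1]_i$ and $Z$. The same holds when $g$ involves $y$ in only some of the colours.
\item If $g(p_2)=g(p_3)=0$, then $g$ is a sum of products of $P$, $R$, $R'$, $B$, $Z$, $D$ or $D'$ with highest weight cofactors.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the colours so that those with $\lambda_i>d_{i1}$ come first, where $\lambda$ is the type of $g$. Write $y_i$ for the second coordinate of $y$ in colour $i$, and suppress the $y_{i0}$. Order the products $y^I$ by $|I|$ and then colexicographically. Let $y^Ih$ be the leading term of $g$. Then $h$ is a highest weight vector, with one bracket fewer than $g$ in each colour of $I$. In this proof, forced factors and valences refer to $h$.

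Up to sign, the leading terms of the cores are
\[
\begin{array}{ll}
{[y1]_i}:\ y_i\,x_{i1}, & Z_{ik}:\ y_iy_k\al{ik},\\
P_{ik}:\ y_iy_k\,x_{i2}x_{k3}, & R'_{ik}:\ y_iy_k\,\xi_{i1}x_{k2}x_{k3},\\
B_{ikl}:\ y_iy_k\al{il}x_{k2}x_{k3}, & D'_{ikl}:\ y_iy_k\al{il}x_{i1}x_{k1}x_{k2}x_{k3},\\
R_{ik}:\ y_k\,w_{i1}x_{k2}x_{k3}\ \ (i<k),\quad & D_{ikl}:\ y_k\al{il}x_{k1}x_{k2}x_{k3}\ \ (i,l<k).
\end{array}
\]
It suffices to write $y^Ih$ as a combination of terms, each divisible by one of these, with the other colours of the core outside $I$. Indeed, in each remaining colour $r\in I$ the vector $h$ has positive $\SL_2$-weight, so the term contains some $x_{rj}$ or an alternant involving $\xi_r$. Replace one of these by $[yj]_r$ or $\zeta_r$. This gives a product of the required kind with the same leading term, and we subtract it and continue.

If $g(p_j)=0$, then $h$ vanishes when $x_{ij}=0$ for all $i\in I$, because all smaller products $y^{I'}$ then vanish at $y=p_j$. Merge the $u_i$ for $i\in I$. Graphs with an edge inside this set are handled by $Z$. So we may redistribute ends, and we may assume that either some $x_{ij}$ with $i\in I$ is forced or an edge joins the set to $\ell_j$. This proves (1).

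For (2) this alternative holds for both $j=2$ and $j=3$. Call $i\in I$ \emph{active} if $v_i>0$ or one of $x_{i2},x_{i3}$ is forced.

Suppose that at least two colours are active. Then we can obtain a factor $x_{i2}x_{k3}$ with distinct $i,k\in I$ and use $P$, with one exception: both $x_{k2}$ and $x_{k3}$ are forced for one $k\in I$, and neither is forced for any other colour of $I$. In that case take an edge at another active colour $i$. If it goes to $\ell_2$ or $\ell_3$, use $P$. If it goes to $u_l$, use $D'$ when $x_{i1}x_{k1}$ is forced and $B$ otherwise. If it goes to $\ell_1$ and the monomial contains an alternant, a Pl\"ucker relation lets us assume that an alternant involves $i$, so that $Z$, $B$ or $D'$ applies. If there is no alternant, use $R'$.

Suppose that $k$ is the only active colour. Then $x_{k2}x_{k3}$ divides $h$. If $w_{i1}$ is forced for some $i<k$ outside $I$, use $R$. Otherwise specialize so that $x_{r2}=x_{r3}=0$ for $r\in I\setminus k$, and $w_{i1}=0$ for all $i<k$ outside $I$. The forced factors remain generically nonzero. As functions on $\{p_2,p_3\}$, all products smaller than $y^I$ are now multiples of $y^{I\setminus k}$, while $y^I$ is not. So $h$ vanishes under this specialization.

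Hence $h$ is a combination of monomials containing $x_{k2}x_{k3}\xi_{i1}$ or $x_{k2}x_{k3}\al{il}$, with $i,l<k$ outside $I$. Use $R$ for the former and $D$ for the latter. The factor $x_{k1}$ needed for $D$ is forced. Otherwise $\lambda_k>d_{k1}$, and our ordering would force $w_{i1}$.
\end{proof}

We will use the particular choices made in this proof.

\subsection{Three points}

For $\pi_1>\pi_2\ge\pi_3\ge1$, put
\[
m(\pi)=\bigl(\min(2\pi_2+1,\,2\pi_1-2),\ \min(2\pi_3+1,\,2\pi_1-2),\ 2\pi_3\bigr).
\]
We need three more families of cores. All of them vanish at $p_1,p_2,p_3$.
\begin{itemize}
\item[(I)] The product of $[y1]_r$ with $P_{ik}$, $R_{ik}$ or $B_{ikl}$, where $r\ne i,k$.
\item[(II)] $Q(y)Q'(p_1)-Q(p_1)Q'(y)$. Here $Q,Q'$ are translates of cores $P$ or $R$, each multiplied by coordinates of $y$ in the colours used only by the other. We have $\sigma_{i1}=1$ in each colour involved, and $o=(1,1,e)$, where $e$ is the number of $R$'s. For $j=2,3$, at most $2-e$ of these colours have $\sigma_{ij}=0$.
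\item[(III)] $B_{ikl}(y)\,\epsilon\, f(y)\pm A(y)R_{kl}(y)f(p_1)$, where $f$ is a coordinate of colour $l$. Either $\epsilon=\xi_{r1}$ and $A=\zeta_i\wedge\xi_r$, or $\epsilon=1$ and $A=\zeta_{ij}$ with $j\in\{2,3\}$. The sign is chosen to give zero at $p_1$. Here $\sigma_{a1}\le\min(2,\sigma_{a2},\sigma_{a3})$ for each colour $a$, and $o$ is $(1,1,2)$, $(0,1,1)$ or $(1,0,1)$.
\end{itemize}

\begin{lemma}\label{lem:three}
Let $g\in E\otimes\OO(\pi;m(\pi))$ be a highest weight vector of type $\lambda$ that vanishes at $p_1,p_2,p_3$. Suppose that $\pi=(c+1,c,c)$ or $(c+2,c,c)$, or that $\pi=(c+1,c,c-1)$ and $\sum_i\min(\lambda_i,c)\ge4c$. Then $g$ is a sum of multiples of determinants and of cores \textup{(I)--(III)}.

Cores involving $B$ are needed only if $\pi_3\ge2$. Cores \textup{(II)} with $e=2$ are not needed if $\pi=(2,1,1)$.
\end{lemma}

\begin{proof}
Write $m=m(\pi)$, and work modulo the span of the permitted multiples. Let $W$ be the space of highest weight vectors of type $\lambda$, degree $\pi+(1,0,0)$ and order $m+(1,1,0)$. A vector of the same kind as $g$ that vanishes at $p_2,p_3$ has its value at $p_1$ in $W$. We construct an inverse to this evaluation.

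Call a colour \emph{large} if $\lambda_i>\pi_1$. These are the critical colours of $W$. Since $2\lambda_i\le|\pi|+1$, they exist only if $\pi_3\ge2$. Suppose that $W\ne0$, that there are $s\ge1$ large colours, and that $s'$ further colours have $\lambda_i>\pi_2$. Then
\begin{equation}\label{eq:large}
q_1(W)\ \ge\ 2s+s'-1\ \ge\ s+s'.
\end{equation}
For the third family of $\pi$, this follows from \eqref{eq:val} and the hypothesis. For the first two, use $q_2(W)\ge0$, which says that $\sum_i\min(\lambda_i,c)\ge4c+1$.

Below we remove double blocks, and possibly one edge at $\ell_1$, from a monomial of $W$. The critical colours of what remains are still the large ones. The valence $q_1$ drops by one if an edge at $\ell_1$ is removed, and is otherwise unchanged. In the colours we split, we always have $d_{i1}>d_{i2},d_{i3}$. So Lemma \ref{lem:split} and \eqref{eq:large} provide the $\emptyset$-splittings we use, as long as a colour with $\lambda_i>\pi_2$ is left unsplit whenever $q_1$ drops.

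\emph{Step 1: lifts of monomials.} A single colour has at most $\pi_j$ brackets $[1j]$, and $m_{1j}\ge2\pi_j$. Hence every monomial $h\in W$ contains a plain block $\phi$. Replace $\phi$ by its form $P$ or $R$, and split $h/\phi$ in the other colours. We call the product a \emph{lift} of $h$. By Lemma \ref{lem:two}(1), its class does not depend on the splitting.

Nor does it depend on $\phi$. Suppose that $h=\phi\phi'h''$, and split $h''$ in all colours not common to $\phi$ and $\phi'$. Each of the two lifts is obtained by evaluating this splitting at $p_1$ in the colours of its own block. Their difference is a sum of multiples of cores (II). If $\phi$ and $\phi'$ share a bracket, the count above gives a third plain block sharing no factor with either.

For two alternants and $\pi=(2,1,1)$, we use instead the first of the following identities. They are written in affine coordinates, for four distinct colours:
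\begin{align*}
R_{ik}\al{lr}-R_{lr}\al{ik}&=\pm w_{k1}D_{ilr}\pm w_{i1}D_{klr},\\
R_{ik}\al{lr}-R_{il}\al{kr}+R_{ir}\al{kl}&=\pm w_{i1}D_{klr}.
\end{align*}
To check them, put $p_2$ at the origin. Then $R$, the alternants and $D$ are, up to sign, the components of $y\wedge p_3$, $p_1\wedge p_3$ and $y\wedge p_1\wedge p_3$ in the exterior algebra of $\CC^n$. The factors $x_{a1}$ needed to homogenize are forced.

\emph{Step 2: linearity.} Consider a Pl\"ucker relation among three monomials of $W$. Their common part has at least $m_{1j}-1$ factors vanishing on $\Delta_{1j}$. If it contains a plain block, lifting by that block shows that the lifts satisfy the relation. Otherwise $\pi=(2,1,1)$ and the relation is between pairs of alternants, so the second identity applies. By Lemma \ref{lem:graphs}, lifting extends to a linear map on $W$.

\emph{Step 3: reduction to lifts.} Apply Lemma \ref{lem:two}(2) to $g$. The terms with $Z$, $D$ or $D'$ are permitted. The class of any other term depends only on its core and on the value of its cofactor at $p_1$, again by Lemma \ref{lem:two}(1). Expand that value in monomials $h'$. The terms with $P$ or $R$ are then lifts.

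For $R'_{ik}$ we have $\lambda_i>\pi_2$. Choose a plain block $\phi'$ in $h'$, and write $R'$ as a sum of translates of $R$ times coordinates of $p_1$ in colour $i$. The argument of Step 1 shows that the term is congruent to a lift by $\phi'$. Here the extra coordinate is used to split colour $i$, if necessary. When $\pi=(2,1,1)$, the block $\phi'$ is not an alternant, because $R'$ was used only for monomials without alternants.

The core $B_{ikl}$ occurs only when $i$ is large, since otherwise we used $D'$. By \eqref{eq:large}, the monomial $h'$ has an edge at $\ell_1$. Remove that edge and split the rest in the colours other than $i,k$. The edge and $w_{i2}w_{i3}$ give a simple block of colour $i$. So the term differs from a lift by $\al{kl}$ by multiples of a core (III).

Thus $g$ is congruent to the lift of $g(p_1)=0$.
\end{proof}

\section{Lowering the degree}\label{sec:lower}

To split a multiple of a core, we split the coefficients of its cofactor. This keeps the core intact, and so preserves its vanishing in $y$. The forms admitting a splitting make up a $G$-module, so it suffices to check Lemma \ref{lem:split} for highest weight vectors of the cofactor's degree and order. In these checks $d$, $q$ and $C$ refer to the cofactor, and $m'=m-o$ is its order. If $m'_{13}+m'_{23}>\max_i d_{i3}$, then at least two colours have brackets, as (c) requires.

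\begin{prop}\label{prop:strict}
Let $\pi_1>\pi_2\ge\pi_3\ge1$, and let $g\in E\otimes\OO(\pi;m(\pi))$ vanish at $p_s$ for $s\in Y$. Suppose that $Y=\{1\}$, or that $Y=\{1,2\}$ and $\pi_2>\pi_3$, or that $Y=\{1,2,3\}$ and Lemma \ref{lem:three} applies. Then $g$ has a $\{2,3\}$-splitting that vanishes at $y=p_s$ for $s\in Y$.
\end{prop}

\begin{proof}
Decompose $g$ by Lemma \ref{lem:three} or Lemma \ref{lem:two}, relabelling the points when $Y=\{1,2\}$. Every core that occurs satisfies $\sigma_{i1}<\pi_1$, and $\sigma_{i1}\le\sigma_{ij}+1$ and $o_{1j}\le1$ for $j=2,3$. It also satisfies
\[
\rho:=\#\{i:\sigma_{i1}>\sigma_{i3}\}+o_{23}-o_{12}\le2.
\]

A colour in $C_j$ has $d_{i1}=d_{ij}$, which requires $\pi_j=\pi_1-1$ and $\sigma_{i1}>\sigma_{ij}$. So $|C_j|\le1$, except that a core (II) may give $|C_j|=2$. In that case \eqref{eq:excess} gives $e_j(C_j)\ge2\pi_j-(2\pi_j-1)=1$. This proves (a).

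Since $q_3\ge0$ and $m_{12}\le2\pi_1-2$, formula \eqref{eq:val} gives
\[
q_1\ge q_1-q_3\ge(\pi_1-\pi_3)(|C|-2)+2-\rho,
\]
which proves (b). For (c), we have $m'_{1j}\ge1$ and $m'_{13}+m'_{23}>\pi_3$. The only core that could violate the last inequality was excluded in Lemma \ref{lem:three}.

A rigid colour of $C_2$ has $d_{i1}=d_{i2}$ and $d_{i3}=0$. This happens only for cores (II), with $\pi=(c+1,c,c)$ or $(c+1,c,c-1)$. If there are $t\ge1$ such colours and no $[13]$ is forced, \eqref{eq:rigid} gives $q_2\ge tc$ or $q_2\ge tc-1$ respectively. In the second case $c\ge2$, so $q_2\ge t$ in both. The set $C_3$ is empty unless $\pi_2=\pi_3$, and then the same argument applies to it. This proves (d).
\end{proof}

For a partition $\mu$ with three positive parts, let $M_\mu$ be the space of forms
\[
g\in E\otimes\OO\bigl(\mu;(2\mu_2,2\mu_3,2\mu_3)\bigr)
\]
that vanish at $p_1,p_2,p_3$ and are invariant under the permutations of the points that fix $\mu$.

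\begin{prop}\label{prop:lower}
Let $|\mu|\ge4$. Let $j$ be the last index with $\mu_j=\mu_1$, and obtain $\nu$ from $\mu$ by lowering $\mu_j$ by one. For every $g\in M_\mu$ there is $\Phi(y,z)\in M_\nu\otimes E$ such that
\[
\Phi(y,p_j)=g(y),\qquad \Phi(y,p_s)=0\quad(s<j).
\]
For $\mu=(2,2,1)$, this is asserted only after subtracting from $g$ a sum of products $g'f$. Here $g'\in M_{(1,1,1)}$, and $f(p_1,p_2)$ is the polar form of a quadric vanishing on tensors of rank one.
\end{prop}

\begin{proof}
Put $N=\{s\ne j:\nu_s\ge\nu_j\}$. It is enough to find $\Phi$, not necessarily symmetric, which equals $g$ at $z=p_j$, vanishes at $z=p_s$ for $s\in N$, and vanishes at $y=p_1,p_2,p_3$. Its order along $\Delta_{st}$ may fall short by one when $\nu_s=\nu_t$. Indeed, average $\Phi$ over the permutations fixing $\nu$. This restores the order, because a form symmetric in $p_s,p_t$ has even order along $\Delta_{st}$. The value at $z=p_j$ becomes a positive multiple of $g$, because each of these permutations either fixes $j$ and $g$ or moves $j$ into $N$.

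By equivariance we may take $g$, and the splittings we construct, to be highest weight vectors. We apply Lemma \ref{lem:split} with $p_j$ in the role of $p_1$.

\emph{Case 1: $\mu=(c+1,c,c)$.} This follows from Proposition \ref{prop:strict}.

\emph{Case 2: $\mu_1>\mu_2$ and $\mu_1\ge\mu_3+2$.} Here $N$ is $\emptyset$ or $\{2\}$. Decompose $g$ by Lemma \ref{lem:two}(2). The cores have $\sigma_{i1}\le\sigma_{i2},\sigma_{i3}$, so $C_2=C_3=\emptyset$. Moreover $q_1\ge q_1-q_2\ge(\mu_1-\mu_2)|C|-1$, and $m'_{12}>m'_{13}$ if $N=\{2\}$. So $g$ has an $N$-splitting $\Phi_0$ that vanishes at $y=p_2,p_3$.

Consider the error $g_1(z)=\Phi_0(p_1,z)$. It vanishes at $z=p_s$ for $s\in N\cup\{j\}$. Since $\Phi_0$ vanishes at $y=p_2,p_3$, the error gains one order along $\Delta_{12}$ and $\Delta_{13}$. It therefore has order $m(\mu)$. Proposition \ref{prop:strict} splits it, with $y$ as the new point. Subtracting this splitting from $\Phi_0$ gives $\Phi$.

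\emph{Case 3: $\mu=(c,c,c)$, with $c\ge2$.} Decompose $g$ by Lemma \ref{lem:two}(1) at $p_3$. Regard $m_{13}$ and $m_{23}$ as $2c-1$, so that every monomial has spare edges $\ell_3\ell_1$ and $\ell_3\ell_2$. They give (a) for $|L|\le2$. For $|L|\ge3$, inequality \eqref{eq:excess} reduces (a) to $(|L|-2)(c-1)\ge1$, which holds.

The spare edges give $q_3\ge2$, and \eqref{eq:val} gives $q_3\ge(|C|-4)c+1$. Together these prove (b). Condition (c) holds because $m'_{13},m'_{23}\ge2c-2$. There are no rigid colours, because $d_{i1}=d_{i2}$.

We obtain a splitting $\Phi_0$ of order $(2c,2c-2,2c-2)$ that vanishes at $y=p_3$. The error $\Phi_0(p_1,z)$ vanishes at all three points. It has degree $\pi=(c+1,c,c-1)$ and order $m(\pi)$. Its type is that of $g$, and $q_3\ge0$ for the leading coefficient of $g\ne0$ gives $\sum_i\min(\lambda_i,c)\ge4c$. So Proposition \ref{prop:strict} removes this error as in Case 2. It likewise removes the error at $y=p_2$. The resulting order along $\Delta_{12}$ is $2c-1$, as allowed.

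\emph{Case 4: $\mu=(a,a,c)$, with $a>c$ and $a\ge3$.} Here $j=2$, and $N$ is $\{1,3\}$ if $a=c+1$ and $\{1\}$ otherwise. Decompose $g$ by Lemma \ref{lem:two}(2). Regard $m_{12}$ as $2a-1$, so that every monomial has a spare edge $\ell_1\ell_2$.

The set $C_3$ is empty if $a>c+1$, and has at most one element otherwise. For $L\subset C_1$, the spare edge gives (a) when $|L|\le2$. For $|L|\ge3$, by \eqref{eq:excess} it suffices that
\begin{equation}\label{eq:tie}
(|L|-2)(a-1)\ \ge\ \sum_{i\in L}\sigma_{i2}-o_{12}.
\end{equation}
This holds because the right side is at most two. Condition (b) follows from $q_2\ge1$ and $q_2\ge q_2-q_3\ge(a-c)(|C|-2)$. Condition (c) follows from $m'_{12}\ge2a-2$ and $2c-1\le m'_{13},m'_{23}\le2c$.

For (d), let $a=c+1$. A rigid colour lies in $C_1$ and has $d_{i3}\le d_{i1}-d_{i2}$. The spare edge takes care of one such colour. Two occur only for the core $R$ with $c=2$, and then \eqref{eq:rigid} reads $q_1\ge3-5+4=2$.

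We obtain $\Phi_0$ vanishing at $y=p_2,p_3$. If $a=c+1$, average it at once over the interchange of $p_2$ and $p_3$, which restores order $2c$ along $\Delta_{23}$. The error $\Phi_0(p_1,z)$ now has degree $\pi=(a+1,a-1,c)$ and order $m(\pi)$. It vanishes at $z=p_s$ for $s\in N\cup\{2\}$. Remove it by Proposition \ref{prop:strict}, and average.

\emph{Case 5: $\mu=(2,2,1)$.} We follow Case 4. Only \eqref{eq:tie} and (d) need to be reconsidered. Let $\lambda$ be the type of $g$. In Lemma \ref{lem:two}, place the colours with $\lambda_i=1$ before those with $\lambda_i=2$. A colour of a core $R$, $R'$, $B$ or $D$ with $\lambda_i=1$ has no brackets in the cofactor, and so is not critical there. The core $D'$ does not occur, and every colour of $I$ is active.

For $P$, inequality \eqref{eq:tie} holds. If both of its colours are rigid, \eqref{eq:rigid} reads $q_1\ge2-3+3=2$. For $Z$, inequality \eqref{eq:tie} also holds. For $R'_{ik}$ and $B_{ikl}$ we have $\lambda_k=1$, so it holds again.

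The cores $R$ and $D$ arise with $I=\{k\}$, so their cofactor is a monomial times $y_{i0}$'s. The factor $x_{k2}x_{k3}$ and a count of degrees show that all $\lambda_i\le2$. Suppose that some $\lambda_r=1$. If $\lambda_k=2$, then $r<k$. Apply a Pl\"ucker relation to the edge at $u_r$ and the edge $u_i\ell_1$ or $u_iu_l$ used in Lemma \ref{lem:two}. This lets us choose cores involving $r$. So in any event the core has a noncritical colour, and \eqref{eq:tie} holds.

If no $\lambda_r$ equals one, every colour with $\lambda_r>0$ has a forced bracket $[12]$ in the cofactor. The orders $m'_{13},m'_{23}$ require at least three such colours outside $R$, or two outside $D$. So there are at least five forced brackets $[12]$. Then \eqref{eq:excess} gives $e_1(L)\ge|L|$ and \eqref{eq:rigid} gives $q_1\ge3$, so (a) and (d) hold.

What remains is a possible failure of (d), for a core $Z$, $D$ or $B$ with two rigid colours $i,l$. In that event no bracket $[23]$ is forced, and the spare edge is the only edge at $\ell_1$. So the monomials in question are
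\[
[12]_i[12]_l\al{rr'}\cdot(\text{a product of $x$'s}).
\]

For $B$, no further colour has $\lambda=3$, as it would force another bracket $[12]$. Hence $I=\{i,k\}$ and $\lambda_r=\lambda_{r'}=1$. Apply the Pl\"ucker relation to $\al{il}\al{rr'}$ before choosing the core. This replaces $l$ by $r$ or $r'$, and leaves only one rigid colour.

For $Z$ and $D$, the monomial is the product of
\[
f=[12]_i[12]_l\prod_{b\ne i,l}x_{b1}x_{b2}
\]
and a form that is alternating in $p_1,p_2,p_3$. The core is alternating too. Its product with any $G$-translate of that form, and with any coordinates of $y$ in the remaining colours, lies in $M_{(1,1,1)}$. The translates of $f$ are symmetric and vanish on $\Delta_{12}$. So these terms are exactly of the kind we are allowed to subtract.
\end{proof}

\section{The quartic equations}\label{sec:quartics}

We use the following theorem of Haiman \cite[Corollary 3.8.3]{Haiman}: the ideal of the locus in $(\CC^2)^r$ where two of the $r$ points coincide is generated by alternating polynomials.

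For four points the same then holds in $\CC^\alpha$, for every $\alpha$. Indeed, we may take the centroid to be zero. The irreducible $\operatorname{GL}_\alpha$-modules in the coordinate ring then have at most three rows. Those with three rows lie in the ideal of $3\times3$ determinants, which are alternating. The others are detected when $\alpha=2$.

\begin{prop}\label{prop:quartics}
$I(X)_4=J_4$.
\end{prop}

\begin{proof}
By Schur--Weyl duality, a multiplicity space of $\operatorname{Sym}^4V$ has the form $(W^{\otimes\alpha}\otimes U^{\otimes\beta})^{\mathfrak S_4}$. Here $W$ and $U$ are the irreducible representations of shapes $(3,1)$ and $(2,2)$, and trivial factors are omitted. The annihilator of $I(X)_4$ is spanned by the products $p_1^2p_2p_3$. It therefore corresponds to the invariants in
\[
\mathcal L=\sum_\tau(W^\tau)^{\otimes\alpha}\otimes(U^\tau)^{\otimes\beta},
\]
where $\tau$ runs over the transpositions. An invariant $\theta$ annihilates $J_4$ exactly when $\Alt_A\theta=0$ for every set $A$ of factors. Here $\Alt_A$ is the antisymmetrizer of $\mathfrak S_4$ acting on those factors. We must show that such a $\theta$ lies in $\mathcal L$.

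Take $A$ among the factors $W$. The multilinear part of Haiman's theorem gives
\[
\theta=\sum_\tau\theta_\tau,\qquad \theta_\tau\in(W^\tau)^{\otimes\alpha}\otimes U^{\otimes\beta}.
\]
By averaging we may take the family $(\theta_\tau)$ equivariant, so that $\tau$ fixes $\theta_\tau$. This finishes the proof if $\beta\le1$.

Let $\beta\ge2$. Choose vectors $\eta_1,\eta_2,\eta_3$ that span the three lines $U^\tau$ and are permuted by $\mathfrak S_4$. Taking $A$ to consist of two or three factors $U$ shows that $\theta$ is symmetric in these factors and is annihilated by the cubic vanishing on the $\eta_j$. So we may replace $U^{\otimes\beta}$ above by the span of the $\eta_j^{\otimes\beta}$. The part of this span fixed by $\tau$ is spanned by $(U^\tau)^{\otimes\beta}$ and $\eta=\sum_j\eta_j^{\otimes\beta}$. After subtracting an invariant element of $\mathcal L$, we may thus assume that $\theta=\psi\otimes\eta$ with $\psi$ invariant.

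As an element of $U\otimes U^{\otimes(\beta-1)}$, the tensor $\eta$ has rank two. Let $A$ be a set of factors $W$, and apply the hypothesis to $A$ and to $A$ with one factor $U$ added. We find that $\psi$ has no sign component and no component of shape $(2,2)$ on $A$.

Choose a basis $a,b,c$ of $W$ consisting of eigenvectors of the Klein four-group and permuted by $\mathfrak S_3$. Then $\psi$ is a function on the words in which $a,b,c$ occur with equal parity. The four-group acts trivially on two equal letters and on three distinct letters. By the previous paragraph, $\psi$ is unchanged when a permutation of $a,b,c$ is applied in such a pair or triple of positions. These moves connect all the words in question, so $\psi$ is constant.

Therefore $\theta$ is a multiple of the average over the four-group of
\[
\sum_j(a+b+c)^{\otimes\alpha}\otimes\eta_j^{\otimes\beta}.
\]
Each summand lies in $\mathcal L$, since $\mathfrak S_3$ fixes $a+b+c$.
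\end{proof}

\section{The ideal $J$ is prime}\label{sec:prime}

Write elements of $E\otimes S$ as polynomials $\omega(y;T)$ that are linear in $y$, and grade them by their degree in $T$. Let $K$ be the $S$-submodule defined by the condition
\[
\omega(p_1;p_1+p_2+p_3)=0\quad\text{for all points }p_1,p_2,p_3.
\]
Expand $\omega(y;p_1+p_2+p_3)=\sum_\alpha\omega_\alpha(y)$ by degrees $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. Permuting the points permutes the terms. All terms vanish exactly when $\omega\in E\otimes I(X)$.

Order the partitions of a given size with at most three parts by increasing $\mu_3$, and then by increasing $\mu_2$. The \emph{leading term} of $\omega$ is the first nonzero $\omega_\mu$.

\begin{lemma}\label{lem:lead}
If $\omega_\mu$ is the leading term of $\omega\in K$, then $\mu_3\ge1$ and $\omega_\mu\in M_\mu$.
\end{lemma}

\begin{proof}
Each term vanishes at $y=p_1,p_2,p_3$. A term that does not involve $p_3$ is therefore zero. The symmetry is clear, so only the orders need proof.

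Fix $s<t$. Put $p_s=ap$ and $p_t=bp(\varepsilon)$, where $p(\varepsilon)$ is a curve of rank one tensors with $p(0)=p$. Consider the part of $\omega(y;p_1+p_2+p_3)$ of degree $\mu_s+\mu_t$ in $a,b$. Since the earlier terms vanish, it is divisible by $(ab)^{\mu_t}$. Since $p_s+p_t=(a+b)p+b\cdot O(\varepsilon)$, its coefficient of $\varepsilon^e$ is divisible by $(a+b)^{\mu_s+\mu_t-e}$. Comparing degrees, this coefficient is zero for $e<2\mu_t$.
\end{proof}

\begin{prop}\label{prop:K}
$K=S\cdot K_3+E\otimes I(X)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lead}, it suffices to show that each nonzero $g\in M_\mu$ is the leading term of an element of $S\cdot K_3$. We use induction on $|\mu|$. For $\mu=(1,1,1)$, the form $g$ is symmetric and trilinear, so it is the polarization of an element of $K_3$.

Let $|\mu|\ge4$, and apply Proposition \ref{prop:lower}. Each exceptional product $g'f$ is the leading term of an element of $K_3$ times a quadric. So we may assume that $\Phi$ exists. By induction, $\Phi$ is the leading term of some $\omega'(y,z;T)\in(S\cdot K_3)\otimes E$. Put $\omega(y;T)=\omega'(y,T;T)$, which lies in $S\cdot K_3$. Its terms come from those of $\omega'$ by substituting $z=p_s$.

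Adding a box to a partition later than $\nu$ gives a partition later than $\mu$. For $j=1$, this holds because neither the second nor the third part decreases. For $j=2$, every later partition has a larger third part. For $j=3$, there is no later partition.

The term $\Phi(y,p_s)$ is zero for $s<j$. It is a copy of $g$ when $\nu_s=\nu_j$, and otherwise it belongs to a partition later than $\mu$. So the leading term of $\omega$ is a positive multiple of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F\in I(X)$ be homogeneous of degree $e>0$. Differentiating $F\bigl((1+t)p_1+p_2+p_3\bigr)=0$ shows that $dF\in K$. The substitution $y=T$ is $S$-linear. It sends $dF$ to $eF$, and it sends $K_3$ into $I(X)_4$. By Proposition \ref{prop:K},
\[
F\in S\cdot I(X)_4+E\cdot I(X)_{e-1}.
\]
Induction on $e$ shows that $I(X)$ is generated by $I(X)_4$. Proposition \ref{prop:quartics} now gives $I(X)=J$.
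\end{proof}

\end{document}
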